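\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\env}{C^*_{\mathrm{env}}}
\newcommand{\Om}{\Omega_{\max}}

\begin{document}
\title[C*-envelopes of Universal Semigroup Operator Algebras]{Maximal Representations and
C*-envelopes of Universal Semigroup Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

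\begin{abstract}
We study the C*-envelope of the universal non-selfadjoint operator algebra of a cancellative right LCM monoid or category. We show that the full boundary quotient is a C*-cover if the category is Noetherian and has finitely many atoms, and that it need not be one in general. For every finitely generated Artin monoid, we compute the C*-envelope and decide whether it equals the boundary quotient. It often does not, so the boundary quotient conjecture fails for universal algebras. We also compute the C*-envelope for a self-similar action of an arbitrary monoid on a finite graph, extending a theorem of Li and Yang for $\bN$.
\end{abstract}

\maketitle

\section{Introduction}

The C*-envelope, which goes back to Arveson \cite{Arv69}, is the smallest C*-algebra generated by a completely isometric copy of a given operator algebra. A monoid gives rise to two such operator algebras: a reduced one, acting on $\ell^2$ of the monoid, and a universal one. The reduced algebra is well understood. Following \cite{DK20,DKKLL}, Sehnem \cite{Seh22} showed that its C*-envelope is the reduced boundary quotient for all submonoids of groups. Brix, Bruce and Dor-On \cite{BBD} did the same for subcategories of groupoids and for cancellative right LCM monoids, and Chakraborty \cite{Cha26} recently drew dilation theorems from these results. They say nothing about representations that are not dominated by the regular one. The corresponding conjecture, that the C*-envelope of the \emph{universal} algebra is the \emph{full} boundary quotient, is recorded as open by Li and Yang \cite{LY}.

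Li and Yang confirmed it for the categories coming from self-similar actions of $\bN$ on finite source-free graphs, under a non-degeneracy assumption (A). They split a representation into four Wold components, and dilated three of them by explicit constructions. By the theorem of Dritschel and McCullough \cite{DM05}, the fourth generates the C*-envelope, which is therefore the Exel--Pardo algebra $\O_{\bZ,E}$. They asked for an extension to other semigroups.

In this paper we replace the Wold decomposition by a spectral measure on the space of filters, and use a single dilation, which moves each filter to a finite set of larger ones. For a cancellative right LCM category that is Noetherian and has finitely many atoms, we prove that every Nica-covariant representation extends to a representation of the boundary quotient. The boundary quotient is thus a C*-cover, and it is the C*-envelope if the maximal filters form a closed set (Theorem~\ref{thm.main}). No amenability or embedding in a group is needed, and the theorem of Li and Yang is a special case.

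The conjecture itself turns out to be false, in two opposite ways. First, the boundary quotient can be too large. We compute the C*-envelope for every finitely generated Artin monoid. It is the boundary quotient if and only if, in each non-spherical irreducible component, any three generators spanning a finite Coxeter group commute (Theorem~\ref{thm.Artin}). The conjecture thus fails for
\[
\langle a,b,c,d \mid aba=bab,\ ac=ca,\ bc=cb\rangle^+ .
\]
Second, without finiteness assumptions the boundary quotient can be too small: it need not contain the universal algebra isometrically, even for a quasi-lattice ordered group (Theorem~\ref{thm.notcover}).

We also return to the algebras $\A_{P,E}$ of \cite{LY}, whose definition imposes no Nica covariance on $P$. For every monoid $P$ and finite graph $E$, we express the C*-envelope as a Cuntz--Pimsner algebra, in terms of the Shilov ideal of the coefficient algebra (Theorem~\ref{thm.ss}). The answer is explicit for Ore monoids and free monoids. For $P=\bN$, it replaces (A) by a necessary and sufficient condition.

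Our full representations are modelled on the full Cuntz--Krieger families of Dor-On and Salomon \cite{DS18}, who characterized the maximal representations of graph tensor algebras. Non-amenability drives our counterexamples, as it does in some of the recent counterexamples to the full Hao--Ng isomorphism \cite{DT26}. One case remains undecided. For a general Noetherian category with finitely many atoms, we show that the C*-envelope is a quotient of the boundary quotient, but we identify this quotient only in the two situations described in Theorem~\ref{thm.main}.

\section{Right LCM categories}

This section fixes the categories and representations that we use, and recalls their relation to filters. See \cite{Exel08,LiGar} for background.

\begin{defn}
An \emph{LCM category} is a countable small category $\fC$ with finitely many objects, which is left and right cancellative, and in which each $c\fC\cap d\fC$ is either empty or of the form $(c\vee d)\fC$.
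\end{defn}

We write $r,s$ for range and source, $c\le d$ if $d\in c\fC$, and $c\perp d$ if $c\fC\cap d\fC=\emptyset$. The element $c\vee d$ is unique up to an invertible factor on the right, and equations involving $\vee$ are read up to such factors. We consider three finiteness conditions.
\begin{enumerate}
\item[(F)] \emph{Finitely many atoms}: there is a finite set $A$ of non-invertible elements such that every non-invertible element lies in $A\fC$.
\item[(N)] \emph{Noetherian}: no element is an upper bound of an infinite strictly increasing sequence.
\item[(G)] \emph{Finite complements}: there is a finite set $\Gamma$, generating $\fC$ together with the invertible elements, such that $c\vee g\in c\Gamma$ whenever $g\in\Gamma$, $c\in\fC$ and $c\vee g$ exists.
\end{enumerate}

\begin{defn}
A \emph{(Nica-covariant) representation} of $\fC$ on $\H$ is a family of partial isometries $V_c$ such that $V_cV_d=V_{cd}$ when $s(c)=r(d)$, $V_c^*V_c=V_{s(c)}$, $\sum_v V_v=I$ (summing over the objects), and
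\[
V_cV_c^*V_dV_d^*=\begin{cases}0,&\text{if } c\perp d,\\ V_{c\vee d}V_{c\vee d}^*,&\text{otherwise.}\end{cases}
\]
A \emph{foundation set} at $v$ is a finite set $F\subseteq v\fC$ such that each element of $v\fC$ has a common multiple with some element of $F$. We call $V$
\begin{enumerate}[label=(\roman*)]
\item \emph{tight} if $\prod_{f\in F}(V_v-V_fV_f^*)=0$ for all $v$ and all foundation sets $F$ at $v$;
\item \emph{full} if, for each $c$, the subspaces $V_c\H$ and $V_d\H$ ($d\perp c$) span a dense subspace of $\H$.
\end{enumerate}
\end{defn}

Let $C^*(\fC)$ be generated by a universal representation $\{v_c\}$, and let $\A(\fC)$ be the closed linear span of the $v_c$. The \emph{boundary quotient} $\partial C^*(\fC)$ and the algebra $C^*_{\mathrm{full}}(\fC)$ are the quotients of $C^*(\fC)$ by the common kernel of the tight representations and of the full representations, respectively. For monoids, $C^*(\fC)$ and $\partial C^*(\fC)$ are the algebras of \cite{Nica92,BRRW}.

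The partial bijections $cd^{-1}:dz\mapsto cz$ of $\fC$, together with the empty map $0$, form an inverse semigroup $\I$. Setting $V_{cd^{-1}}=V_cV_d^*$ identifies representations of $\fC$ with $*$-representations of $\I$ satisfying $V_0=0$ and $\sum_vV_v=I$.

A \emph{filter} is a non-empty subset of $\fC$ that is hereditary and directed for $\le$. The filters form a compact set $\Omega\subseteq\{0,1\}^{\fC}$, with clopen subsets $\Omega_c=\{x:c\in x\}$. For $\sigma=cd^{-1}$ put $\Omega_\sigma=\Omega_d$, and for $x\in\Omega_\sigma$ let $\sigma x$ be the hereditary closure of $\sigma(x\cap d\fC)$. This is an action of $\I$ by homeomorphisms $\Omega_\sigma\to\Omega_{\sigma^{-1}}$, and $\sigma$ maps the filters containing $x$ order isomorphically onto the filters containing $\sigma x$. If $w$ has a common multiple with each element of $x$, then
\[
x\vee w=\{b: b\le c\vee w\text{ for some }c\in x\}
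\]
is the smallest filter containing $x$ and $w$. Hence the set of maximal filters is
\begin{equation}\label{eq.max}
\Om=\bigcap_c\Big(\Omega_c\cup\bigcup_{d\perp c}\Omega_d\Big).
\end{equation}
This set and its closure $\partial\Omega$ are invariant.

Each representation $V$ has a spectral measure $Q$ on $\Omega$, determined by $Q(\Omega_c)=V_cV_c^*$. It satisfies $V_\sigma Q(B)V_\sigma^*=Q(\sigma(B\cap\Omega_\sigma))$. For example, every invariant set $Z\subseteq\Omega$ carries a representation on $\ell^2(Z)$, with $V_\sigma\delta_x=\delta_{\sigma x}$ for $x\in\Omega_\sigma$.

\begin{lem}\label{lem.tight}
A representation is full if and only if $Q(\Om)=I$. It is tight if and only if $Q(\partial\Omega)=I$.
\end{lem}

\begin{proof}
The first claim restates \eqref{eq.max}. By \eqref{eq.max}, a maximal filter containing $v$ meets every foundation set at $v$, and this property passes to $\partial\Omega$. Conversely, $\Omega\setminus\partial\Omega$ is a countable union of basic sets $\Omega_c\setminus\bigcup_{f\in F}\Omega_{cf}$ containing no maximal filter. Each $cz$ lies in some maximal filter, so such an $F$ is a foundation set. Tightness makes the basic set $Q$-null.
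\end{proof}

We now describe the motivating example from \cite{LY}. A \emph{self-similar graph} $(P,E)$ consists of an action of a monoid $P$ on a finite directed graph $E$ by automorphisms, and elements $p|_e\in P$ for $p\in P$, $e\in E^1$, with
\[
1_P|_e=1_P,\qquad (pq)|_e=p|_{q\cdot e}\,q|_e,\qquad p|_e\cdot s(e)=p\cdot s(e).
\]
These data extend to paths by $p|_v=p$, $p\cdot(e\nu)=(p\cdot e)(p|_e\cdot\nu)$ and $p|_{e\nu}=(p|_e)|_\nu$. A \emph{Toeplitz representation} is an isometric representation $V$ of $P$, together with a Toeplitz--Cuntz--Krieger $E$-family $S$ with $\sum_vS_v=I$, such that
\begin{equation}\label{eq.ss}
V_pS_\mu=S_{p\cdot\mu}V_{p|_\mu},\qquad V_p^*S_{p\cdot\mu}=S_\mu V_{p|_\mu}^*\qquad(\mu\in E^0\cup E^1).
\end{equation}
The non-selfadjoint algebra generated by a universal Toeplitz representation is $\A_{P,E}$.

\begin{eg}\label{eg.LY}
Let $P=\bN$ and let $E$ be source-free. Assume, as in \cite{LY}, that
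\begin{enumerate}
\item[(A)] for every edge $e$ there is $m$ with $m|_e\neq0$.
\end{enumerate}
Let $\fC=E^*\bowtie\bN$ be the category of pairs $(\mu,p)$, with product $(\mu,p)(\nu,q)=(\mu(p\cdot\nu),p|_\nu+q)$. The function $\kappa_\nu(p)=p|_{(-p)\cdot\nu}$ is non-decreasing, and it tends to infinity by (A). The multiples of $(\mu,p)$ are the pairs $(\mu\nu,q)$ with $q\ge\kappa_\nu(p)$. Hence
\[
(\mu,p)\vee(\mu\nu,q)=(\mu\nu,\max\{q,\kappa_\nu(p)\}),
\]
and every element has finitely many divisors. Left cancellation is clear. Right cancellation amounts to $k|_\nu>0$ whenever $k>0$ fixes $\nu$, and this holds because $\kappa_\nu(jk)=j(k|_\nu)$. So $\fC$ is an LCM category satisfying (F) and (N).

By the formula for $\vee$, the assignment $V_{(\mu,p)}=S_\mu V_p$ identifies its representations with the Toeplitz representations. Thus $\A(\fC)=\A_{\bN,E}$. The sets $\{(v,1)\}$ and $vE^1$ are foundation sets, so in a tight representation $V$ is unitary and $S$ is a Cuntz--Krieger family. Conversely, such a representation is full, since $(\mu,p)$ has range projection $S_\mu S_\mu^*$ and $\sum_{|\nu|=|\mu|}S_\nu S_\nu^*=I$. Therefore $\partial C^*(\fC)=C^*_{\mathrm{full}}(\fC)=\O_{\bZ,E}$.
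\end{eg}

\section{Dilations from filters}

Let $\fC$ be an LCM category. The aim of this section is to turn an equivariant way of enlarging filters into a dilation.

A representation $W$ on a space containing $\H$ \emph{dilates} $V$ if $P_\H W_c|_\H=V_c$ for all $c$. In that case $\H$ is invariant. Indeed, $W_{s(c)}$ compresses to a projection and so commutes with $P_\H$, which gives $\|W_ch\|=\|V_ch\|$ for $h\in\H$. We call $V$ \emph{maximal} if $\H$ reduces every dilation.

We use the following form of the results of \cite{DM05,Arv08}. Every representation has a maximal dilation, and $\env(\A(\fC))$ is the quotient of $C^*(\fC)$ by the common kernel of the maximal representations. It is enough here to consider Nica-covariant dilations, because every completely contractive representation of $\A(\fC)$ dilates to a $*$-representation of $C^*(\fC)$.

\begin{defn}
A \emph{selection} assigns to each $x\in\Omega$ a non-empty finite set $Y(x)$ of filters containing $x$, in such a way that
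\begin{enumerate}[label=(\roman*)]
\item $Y(\sigma x)=\sigma Y(x)$ for all $\sigma\in\I$ and $x\in\Omega_\sigma$;
\item there are countably many Borel maps, defined on Borel subsets of $\Omega$, whose values at $x$ make up $Y(x)$.
\end{enumerate}
We write $\mu_x$ for the uniform probability measure on $Y(x)$.
\end{defn}

\begin{prop}\label{prop.dilation}
Given a selection $Y$, every representation $V$ has a dilation $W$ with
\[
P_\H W_cW_c^*|_\H=\int\mu_x(\Omega_c)\,dQ(x)\qquad(c\in\fC).
\]
In particular, if $V$ is maximal, then $Y(x)=\{x\}$ for $Q$-almost every $x$.
\end{prop}

\begin{proof}
We first build a space carrying the enlarged filters. We then imitate the extension by zero of a positive definite function on a subgroup.

\emph{Step 1.} Define a unital completely positive map on $C(\Omega)$ by $\Phi(f)=\int\mu_x(f)\,dQ(x)$. Let $\alpha_\tau f$ equal $f\circ\tau^{-1}$ on $\Omega_{\tau^{-1}}$ and $0$ elsewhere. For $x\in\Omega_\tau$, the measure $\mu_x$ is supported in $\Omega_\tau$, and $\mu_{\tau x}(\alpha_\tau f)=\mu_x(f)$. Hence
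\begin{equation}\label{eq.Phi}
\Phi(\alpha_\tau f)V_\tau=V_\tau\Phi(f).
\end{equation}
Let $\rho$ be the Stinespring representation of $\Phi$ on $L=C(\Omega)\otimes_\Phi\H$, and identify $\H$ with $1\otimes\H$. Put $T_\tau(f\otimes h)=\alpha_\tau f\otimes V_\tau h$. Then $T$ is multiplicative, and \eqref{eq.Phi} shows that $T_{\tau^{-1}}$ is a formal adjoint of $T_\tau$. Idempotents of $\I$ therefore act as projections, so each $T_\tau$ defines a partial isometry on $L$. With $p_\tau=\rho(1_{\Omega_\tau})$, we have
\[
T_\tau|_\H=V_\tau,\qquad T_\tau\rho(f)=\rho(\alpha_\tau f)T_\tau,\qquad T_\tau=T_\tau p_\tau .
\]
For objects $v$ we get $T_v=p_v$, since $T_v\le p_v$ and both families sum to $I$.

Let $\mathcal M$ be the abelian von Neumann algebra generated by $\rho(C(\Omega))$ and the $T_\tau^*T_\tau$. The partial isometries normalizing $\mathcal M$ form an inverse semigroup containing all $T_\tau$ and $p_\tau$. We write $\preceq$ for its order, which is restriction. Recall that a family in it is compatible if any two members, and also their adjoints, agree on the intersection of their initial spaces. Such a family has a join, and multiplication distributes over joins.

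\emph{Step 2.} For $\sigma,\tau\in\I$, write $\tau\sim\sigma$ if they agree at some point of $\fC$. The intersection of their domains is then a set $l\fC$, and $\tau(l)z=\sigma(l)z$ for some $z$. By right cancellation, they agree on all of $l\fC$. The same applies to $\tau^{-1}$ and $\sigma^{-1}$, and it follows that
\begin{equation}\label{eq.adj}
(T_\tau p_\sigma)^*=T_{\tau^{-1}}p_{\sigma^{-1}}\qquad(\tau\sim\sigma).
\end{equation}
Suppose that $\tau,\tau'\sim\sigma$, and that the initial spaces of $T_\tau p_\sigma$ and $T_{\tau'}p_\sigma$ are not orthogonal. Then $p_\tau p_{\tau'}p_\sigma\neq0$, so the three domains have a common point, and $\tau\sim\tau'$. The two operators thus agree on the intersection of their initial spaces. By \eqref{eq.adj} the same is true of their adjoints, and we may define
\[
R_\sigma=\bigvee_{\tau\sim\sigma}T_\tau p_\sigma .
\]
We have $R_0=0$ and $R_\sigma^*=R_{\sigma^{-1}}$. If $\sigma$ is a restriction of $\sigma'$, then $R_\sigma\preceq R_{\sigma'}$.

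If $\tau\sim\sigma$ and $\tau'\sim\sigma'$, then $T_\tau p_\sigma T_{\tau'}p_{\sigma'}=T_{\tau\tau'}p_{\sigma\sigma'}$, because $\tau'$ and $\sigma'$ agree on $\Omega_{\tau'}\cap\Omega_{\sigma'}$. When this operator is non-zero, the domains of $\tau\tau'$ and $\sigma\sigma'$ meet, and so $\tau\tau'\sim\sigma\sigma'$. Consequently
\[
R_\sigma R_{\sigma'}\preceq R_{\sigma\sigma'} .
\]
Finally, the initial projection of $R_\sigma$ is at most $p_\sigma$. Taking $\tau=c$ and $\tau=r(c)$, respectively, we obtain
\begin{equation}\label{eq.R}
R_c=T_c,\qquad R_{cc^{-1}}=\rho(1_{\Omega_c}).
\end{equation}

\emph{Step 3.} Fix $\sigma_1,\dots,\sigma_n\in\I$, and let $R$ be the self-adjoint matrix with entries $R_{ij}=R_{\sigma_i^{-1}\sigma_j}$. By Step 2, $R_{ij}R_{jk}\preceq R_{ik}$ and $R_{ij}^*R_{ik}\preceq R_{jk}$. Together these give $R_{ij}R_{jk}=R_{ij}R_{ij}^*R_{ik}$. Summing over $j$, we find that $R^2=DR$, where $D$ is the positive diagonal matrix with entries $\sum_jR_{ij}R_{ij}^*$. Hence $R^3=RDR\ge0$, and so $R\ge0$.

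The formula $\langle\sigma\otimes\xi,\sigma'\otimes\eta\rangle=\langle R_{\sigma'^{-1}\sigma}\xi,\eta\rangle$ therefore defines a semi-inner product on $\mathbb C\I\odot L$. As in Step 1, left multiplication gives a $*$-representation $W$ of $\I$ on the completion, with $W_0=0$ and $\sum_vW_v=I$. The map $\xi\mapsto\sum_vv\otimes\xi$ is an isometry on $L$, and it compresses $W_\sigma$ to $R_\sigma$. By \eqref{eq.R}, $W$ is the required dilation.

If $V$ is maximal, then $\int(\mu_x(\Omega_c)-1_{\Omega_c}(x))\,dQ(x)=0$ for every $c$. The integrands are non-negative. So for almost every $x$, no member of $Y(x)$ contains an element outside $x$.
\end{proof}

\section{Maximal representations and C*-envelopes}

The goal of this section is the following theorem.

\begin{thm}\label{thm.main}
Let $\fC$ be an LCM category.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\fC$ satisfies \textup{(F)} and \textup{(N)}, then every maximal representation is tight. Hence every representation extends to a tight one, and $\partial C^*(\fC)$ is a C*-cover of $\A(\fC)$. If, in addition, every tight representation is full (equivalently, $\Om$ is closed), then $\env(\A(\fC))=\partial C^*(\fC)$.
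\item If $\fC$ satisfies \textup{(G)}, then a representation is maximal if and only if it is full. Hence $\env(\A(\fC))=C^*_{\mathrm{full}}(\fC)$.
\end{enumerate}
\end{thm}

By Example~\ref{eg.LY}, part (i) contains \cite[Theorem 5.1]{LY}. We begin with the implication that needs no finiteness condition.

\begin{prop}\label{prop.full}
Full representations are maximal.
\end{prop}

\begin{proof}
Let $W$ dilate a full representation $V$. Since $\H$ is invariant, we have $W_c^*V_ch=V_{s(c)}h$, and $W_c^*V_dh=W_c^*W_dh=0$ for $d\perp c$. Thus $W_c^*\H\subseteq\H$.
\end{proof}

For the other direction we construct selections. For a filter $x$, let $\Y_x$ be the set of filters properly containing $x$.

\subsection{Categories with finite complements}

\begin{lem}\label{lem.G}
Under \textup{(G)}, there is a selection with $x\notin Y(x)$ for all $x\notin\Om$.
\end{lem}

\begin{proof}
Let $y\in\Y_x$. Write an element of $y\setminus x$ as a product of generators, and consider its first prefix outside $x$. This shows that $y$ contains a member of $\Y_x$ of the form $x\vee qg$, with $q\in x$ and $g\in\Gamma$. Given finitely many such filters $x\vee q_ig_i$, choose a common multiple $q\in x$ of the $q_i$. By (G), $q\vee q_ig_i=qg_i'$ with $g_i'\in\Gamma$, and so $x\vee q_ig_i=x\vee qg_i'$. There are therefore at most $|\Gamma|$ filters of this form.

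It follows that for $x\notin\Om$, the set $Y(x)$ of minimal members of $\Y_x$ is finite and non-empty. Put $Y(x)=\{x\}$ for $x\in\Om$. This definition involves only the order, so it is equivariant. The condition that $x\vee w$ exists and is minimal in $\Y_x$ involves only quantifiers over $\fC$, so it is Borel in $x$.
\end{proof}

\subsection{Noetherian categories with finitely many atoms}

Here $\Y_x$ may have no minimal members, or infinitely many. We use instead an argument in the spirit of Goldie's uniform dimension, together with compactness of the boundary.

\begin{lem}\label{lem.FN}
Under \textup{(F)} and \textup{(N)}, there is a selection with $x\notin Y(x)$ for all $x\notin\partial\Omega$.
\end{lem}

\begin{proof}
Put $Y(x)=\{x\}$ for $x\in\partial\Omega$, and fix $x\notin\partial\Omega$. Say that $y,y'\in\Y_x$ \emph{meet} if $y\cap y'\neq x$. In that case $y\cap y'\in\Y_x$.

\emph{A filter $z$ contains at most $|A|$ members of $\Y_x$ of which no two meet.} Let $y_1,\dots,y_n\subseteq z$ be such a family. Choose $w_i\in y_i\setminus x$, and a common multiple $m$ of the $w_i$. By (N), there is an element $q$ that is maximal among the divisors of $m$ lying in $x$. Since $w_i\notin x$, there is $a_i\in A$ with $qa_i\le q\vee w_i\le m$. Then $qa_i\in y_i$, and $qa_i\notin x$ by the choice of $q$. Hence the $a_i$ are distinct.

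Call $u\in\Y_x$ \emph{uniform} if any two members of $\Y_x$ contained in $u$ meet. Each $z\in\Y_x$ contains a uniform filter: any member of a largest non-meeting family inside $z$ will do. Meeting is an equivalence relation on the uniform filters, and we call its classes \emph{directions}. Let $D(z)$ be the set of directions having a member contained in $z$. Then $1\le|D(z)|\le|A|$.

Let $Z=\{z\in\partial\Omega:z\supseteq x\}$. This is a non-empty compact subset of $\Y_x$. For a direction $\delta$, we have
\begin{equation}\label{eq.U}
U_\delta:=\{z\in Z:\delta\in D(z)\}=\bigcup_{w:\ x\vee w\in\delta}Z\cap\Omega_w .
\end{equation}
This union of open sets is directed. Indeed, if $x\vee w$ and $x\vee w'$ belong to $\delta$, they share an element $w''\notin x$. Then $x\vee w''\in\delta$, and $Z\cap\Omega_{w''}$ contains both $Z\cap\Omega_w$ and $Z\cap\Omega_{w'}$.

Let $\mathcal D$ be the collection of minimal sets among the $D(z)$, $z\in Z$. The open sets $\bigcap_{\delta\in D}U_\delta$, for $D\in\mathcal D$, cover $Z$, and by minimality none of them can be omitted. So $\mathcal D$ is finite. For $D\in\mathcal D$, the set
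\[
Z_D=\{z\in Z:D(z)\subseteq D\}=\{z\in Z:D(z)=D\}
\]
is non-empty and closed, and it lies in $U_\delta$ for $\delta\in D$. By \eqref{eq.U} and compactness, some $w\notin x$ belongs to every $z\in Z_D$. Thus $\bigcap Z_D\in\Y_x$, and we define
\[
Y(x)=\Big\{\bigcap Z_D: D\in\mathcal D\Big\}.
\]
The construction uses only the ordered set of filters containing $x$ and its intersection with $\partial\Omega$. It is therefore equivariant.

It remains to check measurability. For a finite set $F\subseteq\fC$, let $D_F(x)$ be the set of directions of those $x\vee w$, $w\in F$, that exist and are uniform members of $\Y_x$. Let $Z_F(x)=\{z\in Z:D(z)\subseteq D_F(x)\}$. Meeting and uniformity of filters of the form $x\vee w$ can be expressed by quantifying over $\fC$ only. Hence $\{(x,z):z\in Z_F(x)\}$ is a Borel set with compact sections. By \cite[Theorem 28.8]{Kec}, $x\mapsto Z_F(x)$ is a Borel map into the space of compact subsets of $\Omega$. Now $D_F(x)\in\mathcal D$ if and only if $Z_F(x)\neq\emptyset$ and $Z_{F'}(x)=\emptyset$ whenever $D_{F'}(x)\subsetneq D_F(x)$. This is a Borel condition on $x$, and the maps $x\mapsto\bigcap Z_F(x)$, defined where it holds, enumerate $Y(x)$.
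\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm.main}}]
Let $V$ be maximal. Proposition~\ref{prop.dilation} and Lemma~\ref{lem.FN} give $Q(\partial\Omega)=I$ in case (i). In case (ii), Lemma~\ref{lem.G} gives $Q(\Om)=I$. By Lemma~\ref{lem.tight}, $V$ is tight or full, respectively. The remaining assertions follow from Proposition~\ref{prop.full} and the Dritschel--McCullough theorem.
\end{proof}

\section{Artin monoids}

In this section we decide the conjecture for all finitely generated Artin monoids. Let $\Sigma$ be a finite set with a Coxeter matrix $(m_{st})$, and write $\langle st\rangle^k$ for the alternating word $sts\cdots$ of length $k$. The Artin monoid $P$ is generated by $\Sigma$, subject to $\langle st\rangle^{m_{st}}=\langle ts\rangle^{m_{st}}$ whenever $m_{st}<\infty$. A set $T\subseteq\Sigma$, or the monoid $P_T$ that it generates, is \emph{spherical} if the corresponding Coxeter group is finite. We use the following facts.

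\begin{enumerate}[label=(\alph*)]
\item $P$ is an LCM monoid with an additive length $|\cdot|$, and $s\vee t=\langle st\rangle^{m_{st}}$. A set $T\subseteq\Sigma$ has a common multiple if and only if it is spherical. In that case, each element of $P_T$ divides a power of $\Delta_T=\bigvee T$, and $\Delta_T^2$ is central in $P_T$ \cite{BS72}.
\item $P$ embeds in its Artin group \cite{Paris}.
\item There is a finite set $\Gamma\supseteq\Sigma$ that is closed under right divisors and under $\vee$, when it exists \cite{DDH}. Thus $c\vee g\in c\Gamma$ for $c\in\Sigma$, $g\in\Gamma$. By induction on $|c|$, condition (G) holds.
\item If $P$ is irreducible and not spherical, then every infinite filter lies in $\partial\Omega$. Indeed, the compact operators form the only non-trivial ideal of $C^*_\lambda(P)$ \cite[Theorem C]{LiGar}, so a diagonal element vanishing on $\partial\Omega$ is compact.
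\end{enumerate}

The monoid $P$ is the direct product of its irreducible components. Filters of a product are products of filters, and likewise for $\Om$ and $\partial\Omega$. So a representation is tight, or full, exactly when its restrictions to the components are. The relevant condition on a component is:
\begin{enumerate}
\item[(T)] the elements of every spherical set of three generators commute with each other.
\end{enumerate}

\begin{thm}\label{thm.Artin}
For every finitely generated Artin monoid $P$, we have $\env(\A(P))=C^*_{\mathrm{full}}(P)$. The canonical surjection $\partial C^*(P)\to\env(\A(P))$ is injective if and only if every non-spherical irreducible component of $P$ satisfies \textup{(T)}.
\end{thm}

For instance, the conjecture holds for all Artin monoids of large type, including affine type $\widetilde A_2$. It fails in type $\widetilde A_n$ for all $n\ge3$.

\subsection{Components that fail (T)}

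\begin{prop}\label{prop.neg}
If a non-spherical component $P_1$ of $P$ fails \textup{(T)}, then no full representation is faithful on $\partial C^*(P)$.
\end{prop}

\begin{proof}
Let $\Sigma_1$ be the generating set of $P_1$. Choose a spherical set $\{a,b,c\}\subseteq\Sigma_1$ of three elements with $m=m_{ab}\ge3$. Put $T=\{a,b\}$ and $\Delta=a\vee b$. The set $P_T$ is an infinite filter of $P_1$, and it is fixed by $a$ and $b$. By (d), its product $x$ with maximal filters of the other components lies in $\partial\Omega$. The vector $\delta_x\in\ell^2(\partial\Omega)$ gives a state $\psi$ on $\partial C^*(P)$ with
\[
\psi(v_a)=\psi(v_b)=1,\qquad\psi(v_sv_s^*)=0\quad(s\in\Sigma_1\setminus T).
\]
Suppose that a full representation on $\H$, with spectral measure $Q$, is faithful on $\partial C^*(P)$. Extend $\psi$ to a state on $B(\H)$, and put $\nu(B)=\psi(Q(B))$. This is a finitely additive probability measure on the Borel sets of $\Omega$, and it vanishes off $\Om$. Since $\psi(v_a)=\psi(v_b)=1$, we have $\nu(pB)=\nu(B)$ for all $p\in P_T$.

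We first show that $\nu$ is concentrated on the filters containing $P_T$. Put $L_a=\Omega\setminus\Omega_a$ and $L_b=\Omega\setminus\Omega_b$. For a filter $y$,
\[
a\in by\iff\langle ab\rangle^{m-1}\in y,\qquad b\in aby\iff\langle ab\rangle^{m-2}\in y .
\]
As $m\ge3$, this gives $bL_a\subseteq L_a$ and $abL_a\subseteq L_b$. By symmetry, $baL_b\subseteq L_a$. So $bL_a$ and $baabL_a$ are subsets of $L_a$, and they are disjoint because $L_a\cap\Omega_a=\emptyset$. The sets $\Delta^{2n}L_a$, $n\ge0$, are pairwise disjoint. Let $\widetilde L_a$ be their union. Since $\Delta^2$ is central in $P_T$, the sets $b\widetilde L_a$ and $baab\widetilde L_a$ are disjoint subsets of $\widetilde L_a$. Hence $\nu(\widetilde L_a)=0$, and likewise $\nu(\widetilde L_b)=0$. A filter not containing $P_T$ has the form $\Delta^ny$ with $y\in L_a\cup L_b$. It thus lies in the null set $\widetilde L_a\cup\widetilde L_b\cup\Delta\widetilde L_a\cup\Delta\widetilde L_b$.

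Now let $y\supseteq P_T$ be maximal. Since $P_T\subsetneq P_{\{a,b,c\}}$, the filter $y$ contains some $qs$ with $q\in P_T$ and $s\in\Sigma_1\setminus T$. Then $q^{-1}y$ contains $P_T\cup\{s\}$. If a filter $y'$ contains $P_T\cup\{s\}$ and $t\in T$, then $\langle st\rangle^{m_{st}-1}\le s\vee t\in y'$, so $ty'$ also contains $P_T\cup\{s\}$. By induction on $|q|$, we get $s\in y$. We conclude that $\nu(\bigcup_{s\in\Sigma_1\setminus T}\Omega_s)=1$, although each of these finitely many sets is null. This is a contradiction.
\end{proof}

\subsection{Components that satisfy (T)}

Under (T), non-maximal filters are too thin to support a paradoxical decomposition like the one above. Let $\ell$ be the largest length of an element of $\Gamma$.

\begin{lem}\label{lem.growth}
If $P$ satisfies \textup{(T)} and $x$ is a non-maximal filter, then the number of elements of $x$ of length at most $n$ is bounded by a polynomial in $n$.
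\end{lem}

\begin{proof}
Choose $w\notin x$ such that $x\vee w$ exists. For $q\in x$, let $\bar q$ be the largest element of $x$ dividing $q\vee w$. This is a closure operator on $x$. Put $N=\{q\in x:\bar q=q\}$. By (c) and induction on $|w|$, we have $|\bar q|\le|q\vee w|\le|q|+\ell|w|$. So, by right cancellation, $q\mapsto\bar q$ is boundedly many-to-one, and it suffices to count the elements of $N$.

For $q\in N$, let $T(q)=\{t\in\Sigma:qt\in x\}$. We claim that if $|T(q)|\ge2$, then the elements of $T(q)$ commute, and $qt\in N$ for all $t\in T(q)$. Write $q\vee w=qu$ and $u=u_1\cdots u_j$, with $u_i\in\Sigma$ and $j\ge1$. The set $T(q)\cup\{u\}$ has a common multiple, and no element of $T(q)$ divides $u$. Suppose that $u_1,\dots,u_{i-1}$ lie outside $T(q)$ and commute with it. Then $u_i\notin T(q)$, since otherwise $u_i\le u$. We have $t\vee u_1\cdots u_{i-1}=u_1\cdots u_{i-1}t$ for $t\in T(q)$, so cancelling $u_1\cdots u_{i-1}$ shows that $T(q)\cup\{u_i\}$ has a common multiple. This set is spherical and has at least three elements. By (T), its elements commute.

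By induction, all letters of $u$ lie outside $T(q)$ and commute with it. Hence $qt\vee w=qtu$ for $t\in T(q)$. If $qt\notin N$, then $qtt'\in x$ for some generator $t'\le u$. But $t'$ is a letter of $u$ and so commutes with $t$, which gives $t'\in T(q)$. This contradiction proves the claim.

For $q\in N$ and $U\subseteq T(q)$, put $k=|\Sigma|-|U|$. We show by induction on $n+k$ that
\[
\#\{p\in N: q\le p,\ |p|\le|q|+n,\ qt'\not\le p\text{ for all }t'\in U\}\le\binom{n+k}{k}.
\]
If $n=0$ or $U=T(q)$, then only $p=q$ is counted. Otherwise, pick $t\in T(q)\setminus U$. There are at most $\binom{n+k-1}{k-1}$ elements $p$ with $qt\not\le p$. The others are multiples of $q'=\overline{qt}$. If $U\neq\emptyset$, the claim gives $q'=qt$ and $q't'=qt\vee qt'$ for $t'\in U$. In either case, $U\subseteq T(q')$ and $q't'\not\le p$ for $t'\in U$. So there are at most $\binom{n-1+k}{k}$ of these elements, and the inequality follows. Now take $q=\bar1$ and $U=\emptyset$.
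\end{proof}

The next lemma adapts the usual averaging argument by which subexponential growth implies amenability; compare \cite{Kai97}.

\begin{lem}\label{lem.Reiter}
Suppose that $P$ satisfies \textup{(T)}. There are probability measures $m^n_x$ on $P$, with $x\mapsto m_x^n$ locally constant, such that $\|s\,m^n_x-m^n_{sx}\|_1\to0$ for all $s\in\Sigma$ and $x\notin\Om$.
\end{lem}

\begin{proof}
For $q\in x$, let $\theta_x(q)\in q\Gamma$ be the join of $x\cap q\Gamma$. By (G), $\theta_x$ is order preserving. Also $\theta_{sx}(sq)=s\theta_x(q)$ and $s\le\theta_{sx}(1)$. For $0\le k\le n$, define
\[
B_k(x)=\{q:\theta_x^{\,n-k}(1)\le q\le\theta_x^{\,n+k}(1)\}\subseteq x .
\]
The properties above give $B_{k-1}(sx)\subseteq sB_k(x)\subseteq B_{k+1}(sx)$ for $0<k<n$. The set $B_k(sx)$ lies between the same two sets. Writing $b_k=|B_k(sx)|$, the uniform measures on $sB_k(x)$ and $B_k(sx)$ are thus at distance at most $2(1-b_{k-1}/b_{k+1})\le2\log(b_{k+1}/b_{k-1})$. Let $m^n_x$ be the average of the uniform measures on $B_1(x),\dots,B_{n-1}(x)$. Then
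\[
\|s\,m^n_x-m^n_{sx}\|_1\le\frac{4\log b_n}{n-1}.
\]
The elements of $B_n(sx)$ have length at most $2\ell n$, so Lemma~\ref{lem.growth} applies.
\end{proof}

\begin{prop}\label{prop.pos}
Let $P=P_1\times P'$, where $P_1$ satisfies \textup{(T)}, and let $V$ be tight. There is a representation $W$ with $\ker W\subseteq\ker V$ in $C^*(P)$, such that $W|_{P_1}$ is full and $W|_{P'}$ is a direct sum of subrepresentations of multiples of $V|_{P'}$.
\end{prop}

\begin{proof}
Let $\Omega^1$ be the filter space of $P_1$, and let $Q$ be the spectral measure of $V|_{P_1}$. It commutes with $V'=V|_{P'}$. The projection $Q(\Om^1)$ reduces $V$, and on its range we keep $V$ as it is. We may therefore assume that $Q(\Om^1)=0$.

Let $\lambda$ be the regular representation of the Artin group $G_1\supseteq P_1$. For a representation $\pi$ of $P$, write $\lambda\otimes\pi$ for the representation $(p,p')\mapsto\lambda_p\otimes\pi_{(p,p')}$. Define isometries from $\H$ to $\ell^2(G_1)\otimes\H$ by
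\[
J_nh=\sum_{q\in P_1}\delta_q\otimes\Big(\int m^n_x(q)^{1/2}\,dQ(x)\Big)h .
\]
They intertwine $V'$ and its adjoints with their amplifications, and the same holds for $Q$. For a generator $s$ of $P_1$, Lemma~\ref{lem.Reiter} and dominated convergence give
\[
\|(\lambda_s\otimes V_s)J_nh-J_nV_sh\|^2\le\int\|s\,m^n_x-m^n_{sx}\|_1\,d\langle Q(x)h,h\rangle\longrightarrow0 .
\]
Applying $(\lambda_s\otimes V_s)^*$ yields the corresponding statement for $V_s^*$ on $V_s\H$. On $\ker V_s^*$, both $(\lambda_s\otimes V_s)^*J_n$ and $J_nV_s^*$ vanish. So the $J_n$ asymptotically intertwine all $*$-polynomials, and $\ker(\lambda\otimes V)\subseteq\ker V$.

Slicing $\lambda\otimes v$ by the canonical trace gives a conditional expectation $\mathbb E$ of $C^*(P)$ onto the subalgebra generated by $v_pv_p^*$ ($p\in P_1$) and $v_{p'}$ ($p'\in P'$). This subalgebra is a quotient of $C(\Omega^1)\otimes C^*(P')$. The trace is faithful, so $(\lambda\otimes\pi)(f)=0$ if and only if $\pi(\mathbb E(f^*f))=0$.

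Let $U$ be the full representation of $P_1$ on $\ell^2(\Om^1)$. On $C(\Omega^1)\otimes C^*(P')$, the representation $U\otimes V'$ has the same kernel as the quotient map onto $C(\partial\Omega^1)\otimes C^*(V')$. Since $V$ is tight, it factors through this quotient. Hence $W=\lambda\otimes(U\otimes V')$ satisfies $\ker W\subseteq\ker(\lambda\otimes V)\subseteq\ker V$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm.Artin}}]
The first statement follows from (c) and Theorem~\ref{thm.main}(ii). Necessity of (T) is Proposition~\ref{prop.neg}. For sufficiency, take a faithful representation of $\partial C^*(P)$. It is full on each spherical component, since there $\Om$ is a single point. Apply Proposition~\ref{prop.pos} to the other components in turn. The result is a full representation that is faithful on $\partial C^*(P)$.
\end{proof}

\section{Self-similar graphs}

We now let $(P,E)$ be an arbitrary self-similar graph. Since no Nica covariance is imposed on $P$, the preceding sections do not apply directly, and we use C*-correspondences instead. When $P$ is a group, the correspondence below is that of Exel and Pardo \cite{EP17}. For related results on semicrossed products, see \cite{KK12}.

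Let $B$ be the universal C*-algebra generated by an isometric representation $\{u_p\}$ of $P$ and projections $\{s_v\}_{v\in E^0}$ with sum $1$, subject to $u_ps_v=s_{p\cdot v}u_p$. Let $\B\subseteq B$ be the non-selfadjoint algebra with the same generators. Let $I_0$ be its Shilov ideal, the largest ideal of $B$ for which the quotient map is completely isometric on $\B$.

Consider the Hilbert $B$-module $X=\bigoplus_{e\in E^1}s_{s(e)}B$, with standard generators $x_e$. The formulas
\[
\phi(s_v)x_e=\delta_{v,r(e)}x_e,\qquad\phi(u_p)x_e=x_{p\cdot e}\,u_{p|_e}
\]
define projections and adjointable isometries satisfying the relations of $B$, and so they define a left action $\phi$. We have $\phi(u_p)^*x_{p\cdot e}=x_eu_{p|_e}^*$. Hence, by \eqref{eq.ss}, the unital representations of the Toeplitz algebra $\mathcal T_X$ are exactly the Toeplitz representations of $(P,E)$. Thus $\A_{P,E}$ is the subalgebra of $\mathcal T_X$ generated by $\B$ and the $x_e$.

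An ideal $I$ of $B$ is \emph{invariant} if $\langle X,\phi(I)X\rangle\subseteq I$. In that case $X_I=X/XI$ is a correspondence over $B/I$. Closed sums of invariant ideals are invariant. We write $\O_{X_I}$ for Katsura's algebra \cite{Kat04}. It is the quotient of $\mathcal T_{X_I}$ by the Cuntz--Pimsner relation on the ideal $(\ker\phi)^\perp$; all left actions here are compact.

\begin{thm}\label{thm.ss}
For every self-similar graph $(P,E)$, we have $\env(\A_{P,E})=\O_{X_I}$, where $I$ is the largest invariant ideal contained in $I_0$.
\end{thm}

\begin{proof}
The algebra $\mathcal T_X$ acts faithfully on the Fock module $\bigoplus_{\mu\in E^*}s_{s(\mu)}B$ \cite{Kat04}. On this module, elements of $\A_{P,E}$ have matrix entries in $\B$, and their norms are the suprema of the norms of their finite corners. The same holds for matrices over $\A_{P,E}$. Since $I\subseteq I_0$, the map $\mathcal T_X\to\mathcal T_{X_I}$ is completely isometric on $\A_{P,E}$. The image lies in the tensor algebra of $X_I$, on which $\mathcal T_{X_I}\to\O_{X_I}$ is completely isometric by Katsoulis and Kribs \cite{KK06}. So $\O_{X_I}$ is a C*-cover.

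Let $J$ be the Shilov ideal of this cover. It is gauge invariant, because the gauge action preserves $\A_{P,E}$. Its preimage in $B$ is an invariant ideal lying between $I$ and $I_0$, and so it equals $I$. By the gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Kat04}, $J=0$.
\end{proof}

Say that $P$ \emph{has unitary extensions} if each isometric representation of $P$ is the restriction of a unitary one to an invariant subspace. This holds for cancellative monoids with $Pp\cap Pq\neq\emptyset$ for all $p,q$ \cite{Laca00}. It also holds for free monoids, since each generator can be extended separately to $\H\oplus\H$.

Let $G$ be the universal group of $P$, and let $I_1$ be the ideal generated by the elements $1-u_pu_p^*$. It is invariant, and $B/I_1=C(E^0)\rtimes G$. Put $X_G=X_{I_1}$. For source-free $E$, let $\O_{G,E}$ be the universal C*-algebra for Toeplitz representations in which $V$ is unitary and $S$ is a Cuntz--Krieger family.

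\begin{cor}\label{cor.ss}
If $P$ has unitary extensions, then $\env(\A_{P,E})=\O_{X_G}$. For arbitrary $P$ and source-free $E$, the algebra $\O_{G,E}$ is canonically the C*-envelope if and only if $P$ has unitary extensions and the left action on $X_G$ is injective.
\end{cor}

\begin{proof}
Let $\pi$ be the permutation representation of $P$ on $\ell^2(E^0)$, and let $e_{vv}$ be the diagonal matrix units. If $(V,S)$ represents $B$ and $U$ is a unitary extension of $V$, then $h\mapsto\sum_vS_vh\otimes\delta_v$ realizes $(V,S)$ as a restriction of $(U\otimes\pi,1\otimes e_{vv})$. So $I_1\subseteq I_0$. The image of $\B$ in $B/I_1$ is generated by unitaries, and hence $B/I_1$ is its C*-envelope. Thus $I=I_0=I_1$, which proves the first claim. If the left action is injective as well, then $\O_{X_G}=\O_{G,E}$.

Conversely, suppose that $\O_{G,E}$ is the C*-envelope. Any isometric representation $V$ is a summand of $V\otimes\pi$, and $(V\otimes\pi,1\otimes e_{vv})$ represents $B$. By Arveson's dilation theorem, its restriction to $\B$ dilates to a representation of $\O_{G,E}$. So $V$ has a unitary dilation, which is necessarily an extension. Therefore $\O_{G,E}=\O_{X_G}$. The kernel of the left action vanishes in $\O_{G,E}$, while $B/I_1$ embeds in $\O_{X_G}$. Hence this kernel is zero.
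\end{proof}

For $P=\bN$, call a vertex $v$ \emph{active} if $m|_e\neq0$ for some $e\in vE^1$ and some $m$.

\begin{cor}
For every self-similar graph $(\bN,E)$, the C*-envelope of $\A_{\bN,E}$ is universal for the Toeplitz representations in which $V$ is unitary and $\sum_{e\in vE^1}S_eS_e^*=S_v$ at each active vertex $v$. For source-free $E$, it is canonically $\O_{\bZ,E}$ if and only if every vertex is active.
\end{cor}

\begin{proof}
The algebra $C(E^0)\rtimes\bZ$ has one summand $M_n(C(\bT))$ for each vertex orbit, where $n$ is the size of the orbit. Its corner at $v$ is generated by $s_vu_n$. Let $e\in vE^1$ have an orbit of size $kn$, and put $j=(kn)|_e$. Note that $j\neq0$ exactly when $m|_e\ne0$ for some $m$.

On the submodule generated by the $x_{in\cdot e}$, $0\le i<k$, the operator $\phi(s_vu_n)$ is a weighted cyclic permutation. Its spectrum consists of all $k$-th roots of the points in the spectrum of $s_{s(e)}u_j$, computed in the corner at $s(e)$. This set is $\bT$ if $j\neq0$, and it is finite if $j=0$. So $\phi$ is injective on the summand if $v$ is active, and otherwise its kernel is an essential ideal of the summand. Hence $(\ker\phi)^\perp$ is generated by the $s_v$ with $v$ active. Now apply Corollary~\ref{cor.ss}.
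\end{proof}

\section{Boundary quotients that are not C*-covers}

We finish by showing that Theorem~\ref{thm.main}(i) needs its finiteness assumptions. The second example below satisfies (N), so (F) cannot be omitted.

\begin{thm}\label{thm.notcover}
The canonical map $\A(P)\to\partial C^*(P)$ fails to be isometric for
\begin{enumerate}[label=\textup{(\roman*)}]
\item a finitely generated right LCM submonoid $P$ of Thompson's group $\mathbf V$;
\item the positive cone $P$ of a countable quasi-lattice ordered group in which all order intervals are finite.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem.obstruction}
Let $P$ be an LCM monoid, and let $F\subseteq P$ be a finite set whose elements fix a filter $x$. Let the elements of $F$ act as homeomorphisms of a Cantor set $K$, with no common invariant probability measure. Suppose that there are elements $p_C\in P$, indexed by the non-empty clopen sets $C\subseteq K$, such that
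\begin{enumerate}[label=\textup{(\alph*)}]
\item for every clopen partition $\{C_i\}$ of $K$, the $p_{C_i}$ form a foundation set and are pairwise orthogonal;
\item $ap_C=a\vee p_{aC}$ for all $a\in F$.
\end{enumerate}
Then $1+\sum_{a\in F}v_a$ has norm $1+|F|$ in $\A(P)$, and smaller norm in $\partial C^*(P)$.
\end{lem}

\begin{proof}
The vector $\delta_x\in\ell^2(\Omega)$ gives the first claim. If the norm were $1+|F|$ in $\partial C^*(P)$, this algebra would have a state $\psi$ with $\psi(v_a)=1$ for all $a\in F$. By (a), the projections $e_C=v_{p_C}v_{p_C}^*$ sum to $1$ over every clopen partition. So $\nu(C)=\psi(e_C)$ defines a probability measure on $K$. By (b),
\[
\nu(C)=\psi(v_ae_Cv_a^*)=\psi(v_av_a^*e_{aC})=\nu(aC),
\]
which is a contradiction.
\end{proof}

Call a countable poset \emph{admissible} if its intervals are finite and any two elements with an upper bound have a least one.

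\begin{lem}\label{lem.homog}
Let a countable group $G_0$ act freely by order automorphisms on an admissible poset $X_0$. There are an admissible poset $X_0\times Y$ and a group $G\supseteq G_0$ acting on it simply transitively by order automorphisms, such that $G_0$ acts only on the first factor, by the given action.
\end{lem}

\begin{proof}
Let $u,v\in X_0$ lie in different orbits. Let $X_1$ be the set of sequences $(z_n)_{n\in\bZ}$ in $X_0$ with $z_n=u$ for $n\ll0$ and $z_n=v$ for $n\gg0$. With the product order, $X_1$ is admissible. The restricted wreath product $G_1=G_0\wr\bZ$ acts on it freely, since the sequence of orbits of the $z_n$ is never periodic. Separating the coordinate $0$ gives $X_1=X_0\times Y_1$, with $G_0$ acting on that coordinate. Embed $X_0$ in $X_1$ by $z\mapsto(\dots,u,u,z,v,v,\dots)$. The images of $u$ and $v$ differ by the shift, so they lie in the same $G_1$-orbit.

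Repeat this construction, arranging that each pair of points from each stage is eventually treated. The direct limit is the product of $X_0$ with a restricted product $Y$ of the $Y_n$, and $G=\bigcup_nG_n$ acts on it freely and transitively.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm.notcover}}]
(i) The group $\mathbf V$ is finitely generated, and it acts transitively on the non-empty proper clopen subsets of the Cantor set; see \cite{CFP}. Fix such a subset $K$, and let $P=\{g\in\mathbf V:gK\subseteq K\}$. Then $p\le q$ if and only if $qK\subseteq pK$, so $P$ is right LCM. Its unit group $P^*\cong\mathbf V\times\mathbf V$ is finitely generated, and it acts transitively on the non-empty proper clopen subsets of $K$. Hence it preserves no probability measure on $K$. Moreover, $P=P^*\cup P^*pP^*$ for any non-unit $p$, so $P$ is finitely generated. Apply Lemma~\ref{lem.obstruction} with $x=P^*$, a finite generating set $F$ of $P^*$, and any $p_C$ with $p_CK=C$.

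(ii) The braid group $B_3=\langle a,b\mid aba=bab\rangle$, ordered by its positive monoid $B_3^+$, is a lattice with finite intervals \cite{BS72}. It acts without an invariant probability measure on a Cantor set $K$, for example on the ends of the Bass--Serre tree of its quotient $\mathrm{PSL}_2(\bZ)$. Let $M$ be the poset of finite families of clopen subsets of $K$ having a common point, ordered by inclusion and including the empty family. Apply Lemma~\ref{lem.homog} to the diagonal action of $B_3$ on $X_0=B_3\times M$.

Fix $o=(1,\emptyset,y_0)\in X_0\times Y$, and let $P=\{g\in G:go\ge o\}$. The map $g\mapsto go$ is an order isomorphism, so $(G,P)$ is quasi-lattice ordered with finite intervals. The set $x=B_3^+$ is a filter of $P$, and it is fixed by $F=\{a,b\}$. Define $p_C$ by $p_Co=(1,\{C\},y_0)$. Condition (a) of Lemma~\ref{lem.obstruction} holds because a common point of a family in $M$ lies in exactly one member of a given partition. Condition (b) holds because $ap_Co=(a,\{aC\},y_0)$, and similarly for $b$. The lemma completes the proof.
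\end{proof}

\end{document}
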